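\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\act}{/\!\!/}
\newcommand{\dn}{\!\downarrow\!}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\CAT}{CAT}

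\title{Hyperbolic groups with the $p$-local homotopy type of a fusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every saturated fusion system $\F$ over a finite $p$-group $S$ is realized by a word-hyperbolic, virtually special group $G$ that has $S$ as a Sylow $p$-subgroup and whose $p$-completed classifying space is the classifying space of $\F$. In particular $H^*(G;\FF_p)$ is exactly the ring of stable elements. The group $G$ has a unique signaliser functor. This functor induces the centric linking system, and its values are mod $p$ acyclic. This solves the existence problem for minimal group models. It also shows that every $p$-local finite group is the $p$-completed Borel construction of a finite group acting on a finite complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a saturated fusion system over a finite $p$-group $S$. It has a centric linking system $\LL$, unique up to isomorphism \cite{Ch}. The natural map $\theta\colon BS\to|\LL|$ identifies $H^*(|\LL|;\FF_p)$ with the ring of stable elements $H^*(\F)\subseteq H^*(S;\FF_p)$ \cite[Theorem 5.8]{BLO}.

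A discrete group $G\geq S$ is a \emph{model} for $\F$ if every finite $p$-subgroup of $G$ is conjugate into $S$, and $\F_S(G)=\F$. A \emph{signaliser functor} on a model assigns to each $\F$-centric $P\leq S$ a complement $\Theta(P)$ of $Z(P)$ in $C_G(P)$, in such a way that $\Theta(Q)\leq g\Theta(P)g^{-1}$ whenever $gPg^{-1}\leq Q$. It induces a centric linking system with morphism sets $N_G(P,Q)/\Theta(P)$.

\subsection*{Previous results}
Leary--Stancu \cite{LeSt} and Robinson \cite{Ro} constructed virtually free models for every $\F$. The main theorem of Libman and Seeliger \cite[Theorem 1.1]{LiSe} concerns a group $G$ with Sylow subgroup $S$, with $\F\subseteq\F_S(G)$, and with a map $BG\to|\LL|^\wedge_p$ extending $\theta$. It says that $G$ is a model, that $G$ has a signaliser functor inducing $\LL$, and that $H^*(\F)$ is a \emph{retract} of $H^*(G;\FF_p)$. They verify the hypotheses for both families above. For models of Robinson type, the kernel of the retraction has square zero \cite{LiSe,Se}.

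This kernel is nonzero in general. G\"undo\u gan and Yal\c c\i n \cite{GY} show this for Leary--Stancu models, and for the Robinson models of $GL_n(2)$ with $n\geq5$. They also relate the cohomology of $\LL$ to that of the centric transporter category of these models by a long exact sequence, whose error term comes from $H_1(\Theta(P);\FF_p)$.

Seeliger calls a model \emph{minimal} if $H^*(G;\FF_p)\to H^*(\F)$ is an isomorphism. She records as open the question whether every $p$-local finite group has a minimal model with a signaliser functor inducing $\LL$ \cite[\S1]{Se}. The answer is yes for the fusion system of a finite group. To our knowledge the general case has remained open, even with no finiteness condition on $G$.

The Kan--Thurston theorem \cite{KT} gives a group with the right cohomology, but it does not realize $S$ or $\F$. Leary's equivariant version \cite{Le} controls finite subgroups, but it needs a group action as input. The complex of finite groups underlying $\LL$ need not come from an action: for the Solomon systems, $|\LL|$ is simply connected \cite{COS}.

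\subsection*{New results}
Let $\Lambda$ be a subring of $\mathbb Q$. A space or group is \emph{$\Lambda$-acyclic} if it has the $\Lambda$-homology of a point. A map is \emph{$\Lambda$-acyclic} if it induces a homology isomorphism for every local system of $\Lambda$-modules on its target.

\begin{mainthm}\label{thmA}
Let $(S,\F,\LL)$ be a $p$-local finite group, let $\ell\neq p$ be a prime, and put $\Lambda=\ZZ[1/\ell]$. There are a group $G\geq S$ and a map $f\colon BG\to|\LL|$ with $f|_{BS}\simeq\theta$ such that the following hold.
\begin{enumerate}
\item $G$ acts properly and cocompactly on a $\CAT(0)$ cube complex of dimension at most $\log_p|S|$, which also carries a $G$-invariant $\CAT(-1)$ metric. The group $G$ is word-hyperbolic, virtually special, virtually torsion-free, and linear over $\ZZ$.
\item $S$ is a Sylow $p$-subgroup of $G$, and $\F_S(G)=\F$.
\item The map $f$ is $\Lambda$-acyclic. In particular $BG^\wedge_p\simeq|\LL|^\wedge_p$, and restriction is an isomorphism
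\[
H^*(G;\FF_p)\xrightarrow{\ \cong\ }H^*(\F).
\]
\item $G$ has exactly one signaliser functor $\Theta$. It induces $\LL$, and every $\Theta(P)$ is $\Lambda$-acyclic.
\item For every $P\leq S$, the space $BC_G(P)^\wedge_p$ is homotopy equivalent to the component of $\theta|_{BP}$ in $\Map(BP,|\LL|^\wedge_p)$.
\end{enumerate}
There is also a group, acting properly and cocompactly on a $\CAT(0)$ cube complex, for which \textup{(2)--(5)} hold with $\Lambda=\ZZ$.
\end{mainthm}

Thus, for a suitable model of any $\F$, the retraction of \cite{LiSe} is an isomorphism. Moreover the comparison with $|\LL|$ holds before completion and with twisted coefficients. We do not claim that the group in the integral version is hyperbolic. Our construction uses $\LL$, so it does not reprove the existence of linking systems.

\begin{maincor}\label{corB}
For every $p$-local finite group $(S,\F,\LL)$ there is a finite group $H\geq S$ acting on a finite aspherical complex $V$ such that $|\LL|^\wedge_p\simeq(EH\times_HV)^\wedge_p$.
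\end{maincor}

Theorem \ref{thmA} comes from a general result about categories. Call a category \emph{cancellative} if every morphism is both a monomorphism and an epimorphism. Write $\B P$ for a group $P$ regarded as a category, and $\Fun(P,\A)$ for the category of functors $\B P\to\A$.

\begin{mainthm}\label{thmC}
Let $\C$ be a finite connected cancellative category and let $\ell$ be a prime. There are a group $G$, acting properly and cocompactly on a $\CAT(0)$ cube complex that also carries an invariant $\CAT(-1)$ metric, and functors $\B G\xleftarrow{u}\E\xrightarrow{q}\C$ with the following property. For every finite group $P$ of order prime to $\ell$, in the diagram
\[
|\Fun(P,\B G)|\xleftarrow{\ u_*\ }|\Fun(P,\E)|\xrightarrow{\ q_*\ }|\Fun(P,\C)|
\]
the map $u_*$ is a homotopy equivalence and $q_*$ is $\ZZ[1/\ell]$-acyclic. If the $\CAT(-1)$ metric is not required, one may replace $\ZZ[1/\ell]$ by $\ZZ$ and allow all finite groups $P$.
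\end{mainthm}

\subsection*{Method and credit}
We regard $\C$ as a complex of finite groups, as in the normaliser decomposition \cite{Li}. We replace its simplices by acyclic, nonpositively curved pieces that meet at right angles. The new complex of groups is developable even if the old one is not.

Replacing simplices by means of a fibre product is standard in hyperbolization \cite{Gr,DJ}, and the passage in two steps to negative curvature follows the plan of Charney and Davis \cite{CD}. Their pieces add homology. For the integral version we use Leary's acyclic pieces \cite{Le} instead. For the hyperbolic version we build pieces whose underlying space is still a simplex, with finite $\ell$-groups as isotropy. The idea of obtaining negative curvature from finite groups with compatible retractions is due to Januszkiewicz and \'Swi\k atkowski \cite{JS}, and was developed for groups of prime power order in \cite{ABJLMS}. We prove the version we need directly. The construction of $\Theta$ adapts \cite[\S7]{BLO} and \cite{LiSe}.

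\section{Conventions and standard results}

We identify a regular cell complex with its poset of nonempty cells. A \emph{folding} is an order-preserving map $\phi\colon Z\to Z'$ that restricts to an isomorphism $Z_{\leq z}\to Z'_{\leq\phi(z)}$ for every $z$. In a simplicial or cube complex, the link $\Lk(z,Z)$ has face poset $Z_{>z}$.

An action is \emph{without inversions} if the stabiliser of each cell fixes that cell pointwise. For a $G$-poset $Z$, let $Z\act G$ be the category with object set $Z$ in which the morphisms $z\to z'$ are the elements $g\in G$ with $z'\leq gz$. Its nerve is a model for the Borel construction $EG\times_G|Z|$.

We use the following facts. Throughout, $\kappa\in\{0,-1\}$.

\begin{itemize}
\item[(G1)] A polyhedral complex with finitely many shapes of cells, all of constant curvature $\kappa$, has curvature $\leq\kappa$ if and only if its vertex links are $\CAT(1)$. A finite all-right spherical complex is $\CAT(1)$ if and only if it is flag. A spherical join of $\CAT(1)$ spaces is $\CAT(1)$. See \cite[II.5.2, II.5.18, II.3.15]{BH}.

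\item[(G2)] (Gromov, Moussong.) Let $N$ be a finite flag complex with no induced $4$-cycle. The piecewise spherical metric on $N$ is $\CAT(1)$ whenever all edge lengths are sufficiently close to $\pi/2$. See \cite[4.2.C]{Gr} and \cite[\S I.6]{Da}.

\item[(G3)] (Gromov, Haefliger.) Consider a complex of groups over a finite connected polyhedral complex with cells of constant curvature $\kappa$. If all its local developments have curvature $\leq\kappa$, then it is developable, and its simply connected development is $\CAT(\kappa)$. See \cite[III.$\mathcal C$.4.17]{BH}.

\item[(G4)] A finite group of isometries of a complete $\CAT(0)$ space has a nonempty convex fixed set \cite[II.2.8]{BH}.

\item[(G5)] A hyperbolic group acting properly and cocompactly on a $\CAT(0)$ cube complex is virtually special \cite{Ag}. It therefore has a subgroup of finite index that embeds in a right-angled Artin group, so it is virtually torsion-free and linear over $\ZZ$ \cite{HW}.
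\end{itemize}

A $\Lambda$-acyclic map is bijective on $\pi_0$ and surjective on each $\pi_1$. To see this, take $H_0$ with coefficients in $\Lambda$ and in $\Lambda[\pi_1]$. We also need the homological form of Quillen's Theorem~A.

\begin{lem}\label{quillen}
Let $q\colon\A\to\A'$ be a functor. If $|x\dn q|$ is $\Lambda$-acyclic for every object $x$ of $\A'$, then $|q|$ is $\Lambda$-acyclic.
\end{lem}

\begin{proof}
The complex $x\mapsto C_*(x\dn q;\Lambda)$ is a free resolution of the constant contravariant functor $\Lambda$ on $\A'$. So is $x\mapsto C_*(x\dn\A';\Lambda)$. The natural map between them is therefore a chain homotopy equivalence. Tensoring it over $\A'$ with a local system $N$ gives the map $C_*(\A;q^*N)\to C_*(\A';N)$.
\end{proof}

\section{Blocks}

Fix $n\geq0$. Let $\Omega=\{0,\dots,n\}$, and let $\Delta$ be the $n$-simplex, that is, the poset of nonempty subsets of $\Omega$. A \emph{coloured complex} is a finite simplicial complex $Y$ with a folding $Y\to\Delta$.

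\begin{defn}
A \emph{$(\Lambda,\kappa)$-block} is a triple $(M,D,s)$. Here $M$ is a finite regular polyhedral complex whose cells are combinatorial cubes of constant curvature $\kappa$. The finite group $D$ acts on $M$ by cellular isometries without inversions. The map $s\colon M\to\Delta$ is order-preserving and $D$-invariant. We require two conditions.
\begin{itemize}
\item[(B1)] For $J\in\Delta$ put $M_J=\{b\in M: s(b)\subseteq J\}$. Then $|M_J\act D|$ is $\Lambda$-acyclic.
\item[(B2)] For every coloured flag complex $Y$, the complex $M(Y)=Y\times_\Delta M$ has flag vertex links and curvature $\leq\kappa$.
\end{itemize}
The fibre product is taken in posets. The projection $M(Y)\to M$ is a folding, and the cell $(y,b)$ is given the metric of $b$.
\end{defn}

\begin{prop}\label{flatblock}
For every $n$ there is a $(\ZZ,0)$-block with $D=1$.
\end{prop}

\begin{proof}
Leary \cite[Theorem A and \S5]{Le} associates to each finite simplicial complex $Y$ a finite locally $\CAT(0)$ cubical complex $T_Y$ with the homology of $Y$. The construction is functorial for maps that are injective on simplices, and it takes subcomplexes to subcomplexes. The complex $T_Y$ is built by attaching, for each simplex $\sigma$, a copy of $T_\sigma$ along $T_{\partial\sigma}$.

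Take $M=T_\Delta$, and let $s(b)$ be the smallest face $J$ with $b\in T_J$. Then $M_J=T_J$ is acyclic, and $M(Y)=T_Y$.
\end{proof}

The rest of this section proves the following.

\begin{prop}\label{hypblock}
For every $n$ and every prime $\ell$ there is an $n$-dimensional $(\ZZ[1/\ell],-1)$-block in which $D$ is an $\ell$-group.
\end{prop}

\subsection{Branched covers from covers of graphs}\label{unwrap}
Let $\Pi$ be a simplex or a cube. Every closed interval in the poset $\Pi$ is a Boolean lattice. Let $\widehat\Gamma\to\Gamma$ be a finite regular cover of the $1$-skeleton of $\Pi$, with deck group $D$.

For a face $F$ of $\Pi$, a \emph{sheet of type $F$} is the vertex set of a component of the preimage of the $1$-skeleton of $F$. Let $\widehat\Pi$ be the poset of sheets under inclusion, and let $t\colon\widehat\Pi\to\Pi$ be the type map. The group $D$ is transitive on the sheets of each type. A sheet $x$ lies in exactly one sheet of each type $F\geq t(x)$. Hence $t\colon\widehat\Pi_{\geq x}\to\Pi_{\geq t(x)}$ is an isomorphism.

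Given a complex $Z$ with a folding $Z\to\Pi$, put $\widehat Z=Z\times_\Pi\widehat\Pi$. Then
\begin{equation}\label{updown}
\widehat Z_{\geq(z,x)}\cong Z_{\geq z},\qquad \widehat Z_{\leq(z,x)}\cong\widehat\Pi_{\leq x}.
\end{equation}
In particular each closed interval of $\widehat Z$ is Boolean, so its order complex is a triangulated cube. These cubes make $|\widehat Z|$ into a cube complex $U(Z)$. As a poset, $U(Z)$ is the set of closed intervals of $\widehat Z$, ordered by inclusion.

A chain in $\widehat Z$ is determined by its least element and its image in $Z$. So the $D$-orbits of chains in $\widehat Z$ correspond bijectively to the chains in $Z$, and
\begin{equation}\label{quot}
|U(Z)|/D\cong|Z|,
\end{equation}
naturally for maps over $\Pi$. By \eqref{updown}, the link of a vertex of $U(Z)$ is a join
\begin{equation}\label{link}
\Lk\bigl((z,x),U(Z)\bigr)=\Lk(z,Z)*N(x),
\end{equation}
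where $N(x)$ has face poset $(\widehat\Pi_{<x})^{\mathrm{op}}$.

Consider the following conditions on the cover.
\begin{itemize}
\item[(H2)] A nonempty intersection of two sheets is a sheet.
\item[(H3)] Three pairwise intersecting sheets have a common point.
\item[(H4)] If $x_i\cap x_{i+1}\neq\emptyset$ for sheets $x_i$ and all $i\in\ZZ/4$, then $x_1\cap x_3\neq\emptyset$ or $x_2\cap x_4\neq\emptyset$.
\end{itemize}

\begin{lem}\label{nerve}
If \textup{(H2)} and \textup{(H3)} hold, each $N(x)$ is a flag simplicial complex. If \textup{(H4)} also holds, $N(x)$ has no induced $4$-cycle.
\end{lem}

\begin{proof}
Call the maximal proper subsheets of $x$ its facets. If $y<x$, the facets containing $y$ are the coatoms of the Boolean lattice $[y,x]$. Their intersection belongs to $[y,x]$ by (H2), so it equals $y$. Conversely, suppose that a set of facets has nonempty intersection $y$. Then $y$ is a sheet and is their meet in $[y,x]$, so they are all the coatoms of $[y,x]$. Thus $N(x)$ is the nerve of the family of facets of $x$.

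By (H2), (H3) and induction, any family of pairwise intersecting sheets has a common point: replace two members by their intersection. So the nerve is flag. Condition (H4) excludes induced $4$-cycles.
\end{proof}

\subsection{A cover for the simplex}

\begin{lem}\label{simplexcover}
For $\Pi=\Delta$ there is a cover satisfying \textup{(H2)} and \textup{(H3)} whose deck group $D_1$ is a finite $\ell$-group.
\end{lem}

\begin{proof}
For $A\subseteq\Omega$, let $C(A)$ be the group of $1$-chains with coefficients in $\FF_\ell$ on the complete graph on $A$. We use the mod $\ell$ homology cover. Its vertices are the pairs $(i,u)\in\Omega\times C(\Omega)$ with $\partial u=[i]-[0]$, and $(i,u)$ is joined to $(j,u+[i,j])$. Its deck group is $H_1(\Gamma;\FF_\ell)$.

For $i\in A$, the sheet of type $A$ through $(i,u)$ consists of the vertices $(j,v)$ with $j\in A$ and $v-u\in C(A)$. Since $C(A)\cap C(B)=C(A\cap B)$, condition (H2) holds.

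Let $x_1,x_2,x_3$ be sheets of types $A_1,A_2,A_3$. Suppose that
\[
(i,u)\in x_2\cap x_3,\qquad (j,v)\in x_1\cap x_3,\qquad (k,w)\in x_1\cap x_2 .
\]
Then $w-v$ lies both in $C(A_1)$ and in $C(A_2)+C(A_3)$. Considering supports, we can write $w-v=a+a'$ with $a\in C(A_1\cap A_3)$ and $a'\in C(A_1\cap A_2)$. The $0$-chain
\[
m=[j]+\partial a=[k]-\partial a'
\]
has augmentation $1$ and is supported in $I=A_1\cap A_2\cap A_3$. So $I$ is nonempty. Choose $o\in I$ and $e\in C(I)$ with $\partial e=[o]-m$. The vertex $(o,v+a+e)=(o,w-a'+e)$ lies in all three sheets.
\end{proof}

\subsection{A cover for the cube}
For $J\subseteq\Omega$, let $W_J$ be the free product of groups $\langle\sigma_j\rangle$ of order $2$, for $j\in J$. Let $r_{A,B}\colon W_A\to W_B$ fix $\sigma_j$ for $j\in A\cap B$ and kill the other generators.

\begin{lem}\label{groups}
There are finite quotients $R_J$ of $W_J$, for $J\subseteq\Omega$, with the following properties.
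\begin{itemize}
\item[(a)] Each $r_{A,B}$ descends to a homomorphism $R_A\to R_B$.
\item[(b)] The map $W_J\to(\ZZ/2)^J$ factors through $R_J$, and the kernel of $R_J\to(\ZZ/2)^J$ is an $\ell$-group.
\item[(c)] Put $N_{A,B}=\ker(R_A\to R_{A\cap B})$. If $1\neq a\in N_{A,B}$ and $1\neq b\in N_{B,A}$, then $[a,b]\neq1$ in $R_{A\cup B}$.
\end{itemize}
\end{lem}

\begin{proof}
For finite groups $N$ and $N'$, the kernel $\Phi$ of $N*N'\to N\times N'$ is free on the commutators $[a,b]$ with $1\neq a\in N$ and $1\neq b\in N'$ \cite[I.1.3]{Serre}. Put
\[
N\diamond N'=(N*N')/[\Phi,\Phi]\Phi^\ell .
\]
This group is functorial in the pair $(N,N')$. It is an extension of $N\times N'$ by a finite elementary abelian $\ell$-group, and all the above commutators are nontrivial in it.

We define $R_J$ by induction on $|J|$. Put $R_J=W_J$ if $|J|\leq1$. Let $m\geq2$, and suppose that the groups have been defined and satisfy (a) and (b) for sets of size less than $m$.

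For two such sets $A$ and $B$ we have $R_A=N_{A,B}\rtimes R_{A\cap B}$ and $R_B=N_{B,A}\rtimes R_{A\cap B}$. Define
\[
T(A,B)=(N_{A,B}\diamond N_{B,A})\rtimes R_{A\cap B}.
\]
The inclusions of $R_A$ and $R_B$ in $T(A,B)$ agree on $R_{A\cap B}$, so they define a map $W_{A\cup B}\to T(A,B)$. Killing $N_{B,A}$, respectively $N_{A,B}$, gives maps from $T(A,B)$ to $R_A$ and to $R_B$. These are induced by $r_{A\cup B,A}$ and $r_{A\cup B,B}$. The kernel of $T(A,B)\to R_A\times R_B$ is an $\ell$-group.

For $|J|=m$, let $R_J$ be the image of $W_J$ in the finite group
\[
\prod_{A,B\subsetneq J,\ A\cup B=J}T(A,B).
\]

Each $r_{A,B}$ factors through $W_{A\cap B}$. To prove (a), it therefore suffices to treat $r_{J,I}$ and $r_{I,J}$ for $I\subsetneq J$. The first descends by means of $R_J\to T(A,\{j\})\to R_A\to R_I$, where $j\in J\setminus I$ and $A=J\setminus\{j\}$.

For the second, we must show that $W_I\to T(A,B)$ factors through $R_I$ for each factor $T(A,B)$ in the product. By functoriality of $\diamond$, this map factors through $T(A\cap I,B\cap I)$. If $A\cap I$ and $B\cap I$ are both proper subsets of $I$, this group is one of the factors used to define $R_I$. Otherwise, say $I\subseteq A$. Then $N_{B\cap I,I}=1$, and $T(I,B\cap I)=N_{I,B\cap I}\rtimes R_{B\cap I}=R_I$. This proves (a).

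The maps $R_J\to R_{\{j\}}$ give the factorisation in (b). An element of $\ker(W_J\to(\ZZ/2)^J)$ has $\ell$-power order in $R_A$ and in $R_B$ by induction. It therefore has $\ell$-power order in every $T(A,B)$, and hence in $R_J$. This proves (b).

In (c), the hypotheses force $A$ and $B$ to be proper subsets of $A\cup B$. The commutator $[a,b]$ is then nontrivial in the quotient $T(A,B)$ of $R_{A\cup B}$.
\end{proof}

\begin{lem}\label{cubecover}
For $\Pi=[0,1]^\Omega$ there is a cover satisfying \textup{(H2)}, \textup{(H3)} and \textup{(H4)} whose deck group $D_2$ is a finite $\ell$-group.
\end{lem}

\begin{proof}
Put $R=R_\Omega$. By Lemma \ref{groups}(a), each $R_A$ is a subgroup of $R$, and there are retractions $r_A\colon R\to R_A$ with $r_Ar_B=r_{A\cap B}$. Let $\widehat\Gamma$ have vertex set $R$ and edges $\{g,g\sigma_j\}$. It covers the $1$-skeleton of the cube, and its deck group is the $\ell$-group $D_2=\ker(R\to(\ZZ/2)^\Omega)$. The sheets are the cosets $gR_A$. Since $R_A\cap R_B=R_{A\cap B}$, condition (H2) holds.

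For a sheet $x=gR_A$, define $\rho_x\colon R\to x$ by $\rho_x(h)=g\,r_A(g^{-1}h)$. This does not depend on the choice of $g\in x$. It maps each coset of $R_B$ onto a coset of $R_{A\cap B}$. If a sheet $y$ meets $x$, then choosing $g\in x\cap y$ shows that $\rho_x(y)=x\cap y$. So if $x,y,z$ intersect pairwise, then $\rho_x(y\cap z)\subseteq x\cap y\cap z$. This proves (H3).

Suppose that (H4) fails. Choose a counterexample $x_1,\dots,x_4$, where $x_i$ is a coset of $R_{A_i}$, with $\sum|A_i|$ minimal. The sheet $\rho_{x_1}(x_3)$ is a coset of $R_{A_1\cap A_3}$. It lies in $x_1$, so it misses $x_3$. It meets $x_2$ and $x_4$, because $\rho_{x_1}(x_3\cap x_i)\subseteq x_i$ for $i=2,4$. It can therefore replace $x_1$ in the counterexample, and minimality gives $A_1\subseteq A_3$. By symmetry, $A_1=A_3=:A$ and $A_2=A_4=:B$.

Put $I=A\cap B$. Each $x_i\cap x_{i+1}$ is a coset of $R_I$, so it contains an element $g_i$ with $r_I(g_i)=1$. Set
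\[
a=g_4^{-1}g_1,\qquad b=g_1^{-1}g_2,\qquad a'=g_2^{-1}g_3,\qquad b'=g_3^{-1}g_4 .
\]
Then $a,a'\in N_{A,B}$ and $b,b'\in N_{B,A}$, and $aba'b'=1$. The retraction $r_A$ kills $N_{B,A}$, so $aa'=1$. Similarly $bb'=1$. Hence $[a,b]=1$, and Lemma \ref{groups}(c) gives $a=1$ or $b=1$. In the first case $g_1\in x_2\cap x_4$. In the second case $g_1\in x_1\cap x_3$. Both are contradictions.
\end{proof}

\subsection{Proof of Proposition \ref{hypblock}}
Let $U_1$ and $U_2$ be the constructions of \S\ref{unwrap} for the covers in Lemmas \ref{simplexcover} and \ref{cubecover}. We regard the faces of $[0,1]^\Omega$ as the intervals $[A,B]$ in the lattice of subsets of $\Omega$.

Let $Y$ be a coloured complex. Sending an interval of $\widehat Y$ to the interval of its types is a $D_1$-invariant folding $U_1(Y)\to[0,1]^\Omega$. So $U_2U_1(Y)$ is defined, and the $\ell$-group $D=D_1\times D_2$ acts on it. Put $M=U_2U_1(\Delta)$. This complex has dimension $n$.

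\emph{The map $s$.} Each $U_i$ consists of two operations: a fibre product with $\widehat\Pi$, and passage to the poset of intervals. A map to $\Delta$ is carried along the first operation by projection. It is carried along the second by evaluating at the top element of an interval. Starting from the identity of $\Delta$, we obtain an order-preserving $D$-invariant map $s\colon M\to\Delta$.

Both operations commute with $Y\times_\Delta-$. For the first this is formal. For the second, note that $Y\times_\Delta Z\to Z$ is a folding. Hence an interval of $Y\times_\Delta Z$ is the same as an interval of $Z$ together with a lift of its top element. We conclude that
\[
M(Y)=U_2U_1(Y).
\]

\emph{Condition \textup{(B1)}.} Taking $Y$ to be the face $\Delta_{\leq J}$ gives $M_J=U_2U_1(\Delta_{\leq J})$. Two applications of \eqref{quot} show that $|M_J|/D$ is a simplex. Since $D$ is an $\ell$-group, the Borel construction and the orbit space have the same $\ZZ[1/\ell]$-homology.

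\emph{The metric.} A vertex of $M$ is a pair $(z,gR_A)$ with $z\in U_1(\Delta)$. Call $A$ its \emph{direction set}. If the ends of a cell, viewed as an interval, have direction sets $A\subseteq B$, then the vertices of the cell correspond bijectively to the sets between $A$ and $B$. So direction sets define a $D$-invariant folding $M\to[0,\varepsilon]^\Omega$, which sends $(z,gR_A)$ to $\varepsilon1_A$. In particular $D$ acts without inversions.

For small $\varepsilon>0$, the cube $[0,\varepsilon]^\Omega$ is a convex polytope in the Klein model of hyperbolic space. Pull its metric back to the cells of $M$.

\emph{Condition \textup{(B2)}.} Let $Y$ be flag. By \eqref{link} and Lemma \ref{nerve}, the vertex links of $U_1(Y)$ are flag. Hence so are the links of all its cells. The link in $M(Y)$ of a vertex $(z,x)$, with $x=gR_A$, is
\[
\Lk(z,U_1(Y))*N(x).
\]
Both factors are flag, and $N(x)$ has no induced $4$-cycle.

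Vertices of the first factor correspond to directions $e_j$ with $j\notin A$ at the point $a=\varepsilon1_A$. Vertices of the second correspond to directions $-e_i$ with $i\in A$. The Klein metric at $a$ is
\[
\langle v,w\rangle=\frac{v\cdot w}{1-|a|^2}+\frac{(a\cdot v)(a\cdot w)}{(1-|a|^2)^2}.
\]
Thus each $e_j$ with $j\notin A$ is orthogonal to all the other coordinate directions. For distinct $i,i'\in A$, the angle between $-e_i$ and $-e_{i'}$ has cosine $\varepsilon^2/(1-(|A|-1)\varepsilon^2)$.

The link is therefore the spherical join of an all-right flag complex with $N(x)$, and the edge lengths of $N(x)$ tend to $\pi/2$ as $\varepsilon\to0$. There are only finitely many complexes $N(x)$, and they do not depend on $Y$. By (G2), we can choose $\varepsilon$ so that all of them are $\CAT(1)$. By (G1), the complex $M(Y)$ then has curvature $\leq-1$. \qed

\section{From categories to groups}\label{sec:cat}

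Let $\C$ be a finite cancellative category. A \emph{grading} is a function $h\colon\operatorname{Ob}\C\to\Omega$ such that $h(x)\leq h(y)$ for every morphism $x\to y$, with equality exactly for isomorphisms.

Gradings exist when $n$ is large. Indeed, the endomorphism monoids of $\C$ are finite and cancellative, so they are groups. We may therefore let $h(x)$ be the greatest length of a chain of non-isomorphisms ending at $x$.

Fix a grading and a $(\Lambda,\kappa)$-block $(M,D,s)$. Regard each $J\in\Delta$ as an ordered set. Let $\C_J$ be the groupoid of functors $c\colon J\to\C$ with $h(c(j))=j$ for all $j\in J$. By cancellation, a morphism of $\C_J$ is determined by any one of its components. So the restriction functors $\C_J\to\C_{J'}$, for $\emptyset\neq J'\subseteq J$, are faithful.

Define a finite category $\E=\E(\C)$ as follows. Its objects are the pairs $(b,c)$ with $b\in M$ and $c\in\C_{s(b)}$. A morphism $(b,c)\to(b',c')$ is a pair
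\[
(d,\varphi),\qquad d\in D,\quad b'\leq db,\quad \varphi\colon c|_{s(b')}\xrightarrow{\cong}c' .
\]
The composite of this with $(d',\varphi')\colon(b',c')\to(b'',c'')$ is $(d'd,\varphi'\circ\varphi|_{s(b'')})$. Note that $\Aut_\E(b,c)=D_b\times\Aut(c)$.

Define $q\colon\E\to\C$ by $q(b,c)=c(\min s(b))$. It sends $(d,\varphi)$ to the composite
\[
c(\min s(b))\to c(\min s(b'))\xrightarrow{\varphi}c'(\min s(b')).
\]

\begin{lem}\label{acyclic}
The map $|q|\colon|\E|\to|\C|$ is $\Lambda$-acyclic.
\end{lem}

\begin{proof}
Let $\sd\C$ have as objects the pairs $(J,c)$ with $c\in\C_J$. A morphism $(J,c)\to(J',c')$, for $J'\subseteq J$, is an isomorphism $c|_{J'}\to c'$. Then $q=q_2q_1$, where $q_1(b,c)=(s(b),c)$ and $q_2(J,c)=c(\min J)$. We apply Lemma \ref{quillen} to both functors.

An object of $(J,c)\dn q_1$ consists of a cell $b\in M_J$ and an isomorphism $c|_{s(b)}\to c'$. It is isomorphic to an object in which this isomorphism is the identity. The full subcategory on such objects is $M_J\act D$, which is $\Lambda$-acyclic by (B1).

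Since all morphisms of $\C$ are epimorphisms, $x\dn\C$ is a preorder. Its poset of isomorphism classes has least element $[\id_x]$, so it is contractible. An object of $x\dn q_2$ is a strictly increasing chain in this preorder. There is exactly one morphism from one chain to another if the second is isomorphic to a subchain of the first, and there is none otherwise. So $x\dn q_2$ is equivalent to the opposite of the barycentric subdivision of that poset, and is contractible.
\end{proof}

\begin{lem}\label{develop}
Suppose that $\C$ is connected. Then $\E$ is equivalent to $X\act G$, where $G$ acts properly, cocompactly, isometrically and without inversions on a $\CAT(\kappa)$ complex $X$ whose cells are copies of cells of $M$. With unit Euclidean cubes, $X$ is a $\CAT(0)$ cube complex.
\end{lem}

\begin{proof}
The category $\E$ is connected by Lemma \ref{acyclic}.

\emph{Step 1: $\E$ defines a complex of groups.} Call $d^{-1}b'\leq b$ the \emph{face} of a morphism $(d,\varphi)\colon(b,c)\to(b',c')$. Every face of $b$ occurs, and the morphisms with face $b$ are the isomorphisms. Two morphisms with the same source and face differ by a unique isomorphism between their targets. Since $D$ acts without inversions, precomposition with an automorphism does not change the face.

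Take a skeleton of $\E$, and identify morphisms with the same source and face. The result is a small category without loops $\mathcal Y$. It is the cell category of a finite polyhedral complex with one cell, modelled on $b$, for each object $(b,c)$ of the skeleton.

Choose a lift $\tilde a$ of each non-identity arrow $a\colon e\to e'$ of $\mathcal Y$. Define $\psi_a\colon\Aut(e)\to\Aut(e')$ and elements $g_{a,a'}$ by
\[
\tilde a\,g=\psi_a(g)\,\tilde a,\qquad \tilde a\,\tilde a'=g_{a,a'}\,\widetilde{aa'} .
\]
The maps $\psi_a$ are injective because the restriction functors are faithful. The cocycle identities follow from associativity in $\E$. So these data form a complex of finite groups over $\mathcal Y$. Its associated category, in the sense of \cite[III.$\mathcal C$.2.8]{BH}, is the skeleton of $\E$.

\emph{Step 2: local developments.} The local development at $e=(b,c)$ is the open star of a barycentre. It is determined by the faces of $b$ and by the poset of cofaces. The cofaces are the morphisms $e'\to e$, taken up to isomorphism over $e$.

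Choose $j\in s(b)$ and put $x=c(j)$. By cancellation, both $\C\dn x$ and $x\dn\C$ are preorders. Take their posets of isomorphism classes, and identify the greatest element $[\id_x]$ of the first with the least element $[\id_x]$ of the second. Let $Y_x$ be the order complex of the resulting poset. It is flag, and it is coloured by $h$.

Let $J\ni j$. A functor $c'\in\C_J$ together with an isomorphism $c'(j)\to x$ determines a simplex of $Y_x$ that has type $J$ and contains $[\id_x]$. By cancellation, every such simplex arises from a pair that is unique up to unique isomorphism. Restricting $c'$ corresponds to passing to a face. Let $y$ be the simplex determined by $(c,\id_x)$.

To a morphism $(d,\varphi)\colon(b',c')\to(b,c)$ assign the cell $(y',db')$ of $M(Y_x)$, where $y'$ is determined by $(c',\varphi_j)$. By the preceding paragraph, this identifies the poset of cofaces at $e$ with $M(Y_x)_{\geq(y,b)}$. The identification respects the metrics on cells. So the local development at $e$ is the open star of the barycentre of $(y,b)$ in $M(Y_x)$. By (B2), it has curvature $\leq\kappa$.

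\emph{Step 3: conclusion.} By (G3), the complex of groups comes from an action of its fundamental group $G$ on a $\CAT(\kappa)$ complex $X$. Its associated category is then the full subcategory of $X\act G$ on a set of orbit representatives. Hence $\E\simeq X\act G$.

There are finitely many orbits of cells, and the stabilisers are finite. So the action is proper and cocompact. Each vertex link of $X$ is a vertex link of some $M(Y_x)$, and is therefore flag. Since $X$ is simply connected, it is a $\CAT(0)$ cube complex.
\end{proof}

Let $u\colon\E\simeq X\act G\to\B G$ be the composite functor. It is faithful.

\begin{proof}[Proof of Theorem \ref{thmC}]
Use the block of Proposition \ref{hypblock}, or that of Proposition \ref{flatblock} for the integral statement. Lemma \ref{develop} provides $G$ and its action. Let $P$ be a finite group of order prime to $|D|$.

The category $\Fun(P,\C)$ is finite and cancellative, and it inherits the grading of $\C$. Every homomorphism $P\to D_b\times\Aut(c)$ has trivial first component. So an object of $\Fun(P,\E)$ consists of a cell $b$ and a functor $c\in\C_{s(b)}$ with an action of $P$. The morphisms are the pairs $(d,\varphi)$ with $\varphi$ equivariant. In other words,
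\[
\Fun(P,\E(\C))=\E(\Fun(P,\C)),
\]
and $q_*$ is the functor $q$ for the category $\Fun(P,\C)$. By Lemma \ref{acyclic}, which does not assume connectedness, $q_*$ is $\Lambda$-acyclic.

Up to an equivalence of categories, $u_*$ is the projection
\[
\Fun(P,X\act G)=\Bigl(\coprod_{\rho\in\Hom(P,G)}X^{\rho(P)}\Bigr)\act G\longrightarrow\Hom(P,G)\act G=\Fun(P,\B G).
\]
Each fixed set $X^{\rho(P)}$ is a subcomplex, and it is contractible by (G4). So the projection induces a homotopy equivalence of Borel constructions.
\end{proof}

\section{Linking systems}

Let $\pi\colon\LL\to\F$ be the projection. Let $\delta$ be the structure functor from the transporter category of $S$, restricted to $\F$-centric subgroups, to $\LL$. Write $\delta_R\colon N_S(R)\to\Aut_\LL(R)$ for the induced monomorphism, and $\iota_R^T=\delta(1)\colon R\to T$ when $R\leq T$. We use the axioms \cite[Definition 1.7]{BLO} and their standard consequences \cite[Proposition 4]{Ol} in the following form.

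\begin{itemize}
\item[(L1)] $\LL$ is cancellative, and $\psi$ is an isomorphism if and only if $\pi(\psi)$ is.
\item[(L2)] For objects $R,T$ and $\varphi\in\Hom_\F(R,T)$, the group $\delta_R(Z(R))$ acts freely and transitively on $\pi^{-1}(\varphi)$. For $\psi\in\pi^{-1}(\varphi)$ and $g\in R$ we have $\psi\,\delta_R(g)=\delta_T(\varphi(g))\,\psi$.
\item[(L3)] If $R$ is fully normalised, then $\delta_R(N_S(R))$ is a Sylow $p$-subgroup of $\Aut_\LL(R)$.
\item[(L4)] Let $\psi\colon R\to T$ be a morphism of $\LL$, and let $R\trianglelefteq\bar R\leq S$. Suppose that for each $g\in\bar R$ there is $g'\in T$ with $\psi\,\delta_R(g)=\delta_T(g')\,\psi$. Then there is a unique $\bar\psi\colon\bar R\to T$ with $\bar\psi\,\iota_R^{\bar R}=\psi$.
\end{itemize}

We also write $\theta\colon\B S\to\LL$ for the functor given by $\delta_S$.

Let $P$ be a finite $p$-group. Let $\LL_P\subseteq\Fun(P,\LL)$ be the full subcategory on the actions $\delta_R\alpha$, where $\alpha\colon P\to R$ is a homomorphism. We denote such an object by $[R,\alpha]$. By (L1) and (L2), the morphisms $[R,\alpha]\to[T,\beta]$ are the morphisms $\psi\colon R\to T$ with $\pi(\psi)\alpha=\beta$. This is the category in \cite[Proposition 4.3]{BLO}, where it is shown that the natural map
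\begin{equation}\label{blomap}
|\LL_P|^\wedge_p\longrightarrow\Map(BP,|\LL|^\wedge_p)
\end{equation}
is a homotopy equivalence.

\begin{lem}\label{funL}
Let $P$ be a finite $p$-group.
\begin{itemize}
\item[(a)] The inclusion $|\LL_P|\to|\Fun(P,\LL)|$ is a homotopy equivalence.
\item[(b)] Every component of $\Fun(P,\LL)$ contains an object $\theta\alpha=[S,\alpha]$. The objects $[S,\alpha]$ and $[S,\beta]$ lie in the same component if and only if $\beta=\chi\alpha$ for some $\chi\in\Hom_\F(\alpha(P),S)$.
\item[(c)] Let $P\leq S$ be $\F$-centric. The component of $[P,\id]$ is a $K(Z(P),1)$. Every path class from $[P,\id]$ to an object $[R,\alpha]$ is represented by a unique morphism.
\end{itemize}
\end{lem}

\begin{proof}
(a) We show that the inclusion has a left adjoint. Consider an object $(R,\rho)$ of $\Fun(P,\LL)$, where $\rho\colon P\to\Aut_\LL(R)$. By (L3), after replacing it by an isomorphic object we may assume that $\rho=\delta_R\alpha$ for some $\alpha\colon P\to N_S(R)$. Put $\bar R=R\,\alpha(P)$, which is $\F$-centric. Then $\iota=\iota_R^{\bar R}$ is a morphism $(R,\rho)\to[\bar R,\alpha]$.

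Let $\psi\colon(R,\rho)\to[T,\beta]$ be any morphism. The hypothesis of (L4) holds for $g\in R$ by (L2), and for $g\in\alpha(P)$ by equivariance. So it holds for all $g\in\bar R$, and $\psi=\bar\psi\iota$ for a unique $\bar\psi$. Since $\psi$ and $\iota$ are equivariant and $\iota$ is an epimorphism, $\bar\psi$ is equivariant. Thus $\iota$ is a universal arrow from $(R,\rho)$ to $\LL_P$.

(b) By (a) we may work in $\LL_P$. Each $[R,\alpha]$ maps to $[S,\alpha]$. A morphism changes $\alpha$ only by an isomorphism in $\F$, so the stated condition is necessary.

For the converse, Alperin's fusion theorem \cite[Theorem A.10]{BLO} lets us assume that $\chi$ is the restriction of some $\tilde\chi\in\Aut_\F(R)$, where $R$ is $\F$-centric and contains $\alpha(P)$. A lift of $\tilde\chi$ to $\LL$ gives a zigzag
\[
[S,\alpha]\leftarrow[R,\alpha]\to[R,\chi\alpha]\to[S,\chi\alpha].
\]

(c) By (b), the component of $[P,\id]$ in $\LL_P$ consists of the objects $[R,\alpha]$ with $\alpha\in\Hom_\F(P,R)$. The morphisms $[P,\id]\to[R,\alpha]$ form the set $\pi^{-1}(\alpha)$. By (L2), this is a free transitive set under $\Aut[P,\id]=Z(P)$.

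Let $i$ be the inclusion of the full subcategory $\B Z(P)$ on $[P,\id]$ into this component. Each $i\dn[R,\alpha]$ is then a contractible groupoid, so $|i|$ is a homotopy equivalence by Quillen's Theorem~A. The path classes from $[P,\id]$ to $[R,\alpha]$ therefore also form a free transitive $Z(P)$-set. The map from morphisms to path classes is equivariant, so it is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $n=\log_p|S|$. The category $\LL$ is finite and connected. By (L1), it is cancellative and is graded by $h(R)=\log_p|R|$. Apply Section \ref{sec:cat} with the block of Proposition \ref{hypblock}, or with that of Proposition \ref{flatblock} for the integral version. We obtain functors $\B G\xleftarrow{u}\E\xrightarrow{q}\LL$. The conclusion of Theorem \ref{thmC} holds for every finite $p$-group $P$.

By (B1) there is a cell $b$ with $s(b)=\{n\}$. Define $\tilde\theta\colon\B S\to\E$ by $g\mapsto(1,\delta_S(g))\in\Aut_\E(b,S)$. Then $q\tilde\theta=\theta$. Since $u$ is faithful, $u\tilde\theta$ is a monomorphism $S\to G$, which we treat as an inclusion. The case $P=1$ of Theorem \ref{thmC} shows that $|u|$ is a homotopy equivalence. Let $f$ be a homotopy inverse of $|u|$ followed by $|q|$. Then $f|_{BS}\simeq\theta$.

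\smallskip
\emph{Part \textup{(1)}.} A group acting properly and cocompactly on a $\CAT(-1)$ space is hyperbolic. So this follows from Lemma \ref{develop} and (G5).

\smallskip
\emph{Part \textup{(2)}.} For each finite $p$-group $P$, Theorem \ref{thmC} gives a bijection
\[
\Hom(P,G)/G=\pi_0\Fun(P,\B G)\cong\pi_0\Fun(P,\LL).
\]
For $\alpha\colon P\to S$, it sends the conjugacy class of $\alpha$ to the component of $\theta\alpha$. By Lemma \ref{funL}(b), every homomorphism $P\to G$ is therefore conjugate to one with image in $S$. By the same lemma, if $P\leq S$, then a homomorphism $P\to S$ is $G$-conjugate to the inclusion if and only if it belongs to $\F$.

\smallskip
\emph{Part \textup{(3)}.} The map $f$ is $\Lambda$-acyclic by Lemma \ref{acyclic}. Since $\FF_p$ is a $\Lambda$-module, $f$ is a mod $p$ homology isomorphism. So $f^\wedge_p$ is a homotopy equivalence. The statement on cohomology follows from $f|_{BS}\simeq\theta$ and \cite[Theorem 5.8]{BLO}.

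\smallskip
\emph{Part \textup{(5)}.} The component of the inclusion in $|\Fun(P,\B G)|$ is homotopy equivalent to $BC_G(P)$. Now combine Theorem \ref{thmC}, Lemma \ref{funL}(a) and \eqref{blomap}.

\smallskip
\emph{Part \textup{(4)}.} For a functor $\vartheta\colon\B S\to\A$, define a category $\T(\vartheta)$ whose objects are the $\F$-centric subgroups. A morphism $P\to Q$ is a pair $(\varphi,\gamma)$. Here $\varphi\colon P\to Q$ is a homomorphism, and $\gamma$ is a path class in $|\Fun(P,\A)|$ from $\vartheta|_P$ to $\vartheta\varphi$. Composition is given by
\[
(\varphi',\gamma')(\varphi,\gamma)=(\varphi'\varphi,\ \varphi^*(\gamma')\circ\gamma).
\]
The functors $u$ and $q$ induce functors
\[
\T(u\tilde\theta)\longleftarrow\T(\tilde\theta)\longrightarrow\T(\theta).
\]
The first is an isomorphism, since each $u_*$ is a homotopy equivalence. The second is surjective on morphism sets, since each $q_*$ is bijective on $\pi_0$ and surjective on $\pi_1$.

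As $\Fun(P,\B G)$ is a groupoid, $\T(u\tilde\theta)$ is the transporter category of $G$, with morphism sets $N_G(P,Q)$. On the other side, there is a functor $\LL\to\T(\theta)$ that sends $\psi\colon P\to Q$ to $\pi(\psi)$ together with the path
\[
[S,\mathrm{incl}]\xleftarrow{\ \iota\ }[P,\id]\xrightarrow{\ \psi\ }[Q,\pi(\psi)]\xrightarrow{\ \iota\ }[S,\pi(\psi)].
\]
It is an isomorphism by Lemma \ref{funL}(b) and (c).

We thus obtain a functor $\tau$, given by surjections $N_G(P,Q)\to\LL(P,Q)$, with $\pi\tau(g)=c_g$. If $g\in N_S(P,Q)$, then $g$ corresponds in $\T(\tilde\theta)$ to the natural transformation $\tilde\theta(g)$, which $q$ sends to $\delta_S(g)$. Since $\delta_S(g)\,\iota_P^S=\iota_Q^S\,\delta(g)$, we get $\tau(g)=\delta(g)$.

Put
\[
\Theta(P)=\ker\bigl(\tau\colon N_G(P)\to\Aut_\LL(P)\bigr).
\]
This is a subgroup of $C_G(P)$. The functor $\tau$ maps $C_G(P)$ to $\delta_P(Z(P))$, and it agrees with $\delta_P$ on $Z(P)$. So $\Theta(P)$ is a complement of $Z(P)$ in $C_G(P)$.

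Let $g\in N_G(P,Q)$ and $x\in\Theta(Q)$. Then $g^{-1}xg\in C_G(P)$, and
\[
\tau(g)\,\tau(g^{-1}xg)=\tau(x)\,\tau(g)=\tau(g).
\]
Since $\tau(g)$ is a monomorphism, $g^{-1}xg\in\Theta(P)$. Thus $\Theta$ is a signaliser functor.

If $g,g'\in N_G(P,Q)$ satisfy $\tau(g)=\tau(g')$, then $g^{-1}g'\in C_G(P)$, and the same cancellation gives $g^{-1}g'\in\Theta(P)$. So $\tau$ induces bijections $N_G(P,Q)/\Theta(P)\to\LL(P,Q)$ that are compatible with $\pi$ and $\delta$. That is, $\Theta$ induces $\LL$.

By construction and Lemma \ref{funL}(c), the surjection $\tau\colon C_G(P)\to Z(P)$ is the map on fundamental groups induced by $q_*$ between two aspherical components. Since $q_*$ is $\Lambda$-acyclic, Shapiro's lemma gives
\[
H_*(\Theta(P);\Lambda)\cong H_*\bigl(C_G(P);\Lambda[Z(P)]\bigr)\cong H_*\bigl(Z(P);\Lambda[Z(P)]\bigr)\cong H_*(\mathrm{pt};\Lambda).
\]

Finally, any complement of $Z(P)$ in $C_G(P)$ is the kernel of a retraction onto $Z(P)$. This retraction kills $\Theta(P)$, because $H_1(\Theta(P);\FF_p)=0$. So the complement contains $\Theta(P)$. The two have the same finite index, so they are equal. Hence $\Theta$ is the only signaliser functor on $G$.
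\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Let $G$ be the hyperbolic group of Theorem \ref{thmA}, acting on the cube complex $X$. Choose a torsion-free normal subgroup $G_0$ of finite index. Put $H=G/G_0$ and $V=X/G_0$. Then $S$ embeds in $H$. Since $G_0$ acts freely and cocompactly on the contractible complex $X$, the complex $V$ is finite and aspherical, and $EH\times_HV\simeq BG$. Now apply Theorem \ref{thmA}(3).
\end{proof}

\end{document}
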